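\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{On the stretch factor of the Theta-4 graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that the $\theta$-graph with four cones has stretch factor at most $17$. This implies the bound of about $237$ of Barba \emph{et al.} and matches the best known bound, due to Bose, De Carufel, Hill and Smid. We use their path, but replace the core of its analysis by one observation: the vertices at which it takes a greedy step lie on two monotone staircases.
\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in the plane, and weight each edge of a graph on $P$ by its Euclidean length. The graph is a \emph{$c$-spanner} if any two points $s,t\in P$ are joined by a path of length at most $c\cdot|st|$. The least such $c$ is its \emph{stretch factor}. General background can be found in~\cite{NS}.

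The $\theta_m$-graph of Clarkson~\cite{Cl} and Keil~\cite{Ke} surrounds each point $p\in P$ by $m$ cones of angle $2\pi/m$. In each cone, $p$ is joined to the other point of $P$, if there is one, whose projection on the bisector of the cone is nearest to $p$. We call this point the \emph{neighbor} of $p$ in that cone. For $m=4$ the cones are the axis-aligned quadrants at $p$, and the projection of a point $q$ is at distance $\|q-p\|_1/\sqrt2$ from $p$. Hence
\begin{equation}\label{eq:nearest}
\text{the neighbor of $p$ in a cone is the $L_1$-nearest point of $P\setminus\{p\}$ in that cone.}
\end{equation}
As in~\cite{BBCRV,BCHS}, the points are in \emph{general position}: no line through two of them is horizontal, vertical, or of slope $\pm1$.

The $\theta_m$-graph has bounded stretch factor for $m\ge7$ (Ruppert and Seidel~\cite{RS}), for $m=6$ (Bonichon \emph{et al.}~\cite{BGHI}) and for $m=5$ (Bose \emph{et al.}~\cite{BMRV}), but not for $m\le3$ (El~Molla~\cite{EM}). Barba \emph{et al.}~\cite{BBCRV} settled the case $m=4$ with a lower bound of $7$ and an upper bound of about $237$. Their upper bound simulates the edges of the $L_\infty$-Delaunay triangulation and relies on its stretch factor. Bose, De Carufel, Hill and Smid~\cite{BCHS} lowered the bound to $17$ with a direct argument, the simplest earlier proof that we know. Their path alternates between \emph{sweeping} towards a diagonal through the target and stepping \emph{greedily} towards the target. They split it into phases and attach an empty bounding triangle to each phase. They then group these triangles into four regions, and use the order of the visits to show that the greedy edges of each region have disjoint projections on the diagonal. Bose, Hill, Smid and Tuttle~\cite{BHST} later gave a routing algorithm of the same kind for a different graph, the $\mathrm{Yao}_4$-graph. We have not compared our argument with the details of that paper and claim no priority over it.

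In this paper we prove the bound of $17$ without phases, bounding triangles, regions or projections. The path and the fact that it approaches the target in the $L_\infty$-metric are from~\cite{BCHS}. So are the clean points, which descend from the protected points of~\cite{BBCRV}, and the idea of paying for sweeps with the distance to the diagonal. Our contribution is Lemma~\ref{lem:main}, which bounds the total length of \emph{all} greedy edges near the target, whether or not the path uses them. Its proof, in Section~\ref{sec:stairs}, needs only~\eqref{eq:nearest} and the familiar staircase shape of the maxima of a planar point set~\cite{KLP}.

\section{Existence of a spanning path}\label{sec:path}

Fix distinct points $s,t\in P$ and place the origin at $t$. Reflection in a coordinate axis preserves the graph, so we may assume that the two coordinates of $s$ have opposite signs. Let $r=\|s\|_\infty$ and $S=[-r,r]^2$, and let $\ell^-$ and $\ell^+$ be the lines $y=-x$ and $y=x$.

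For a point $p=(x,y)$ of $P\setminus\{t\}$, define two closed triangles (see Fig.~\ref{fig}(a)):
\[
T^-(p)\ \text{ has corners }\ p,\ (x,-x),\ (-y,y);\qquad
T^+(p)\ \text{ has corners }\ p,\ (x,x),\ (y,y).
\]
Thus $T^\pm(p)$ is the part of a cone of $p$ that is cut off by $\ell^\pm$. It consists of all points of that cone within a certain $L_1$-distance of $p$.

We call $p$ \emph{clean} if $T^-(p)$ contains no point of $P$ other than $p$. Let $g(p)$ be the $L_1$-distance from $p$ to its neighbor in the cone that contains $t$. The key estimate, proved in Section~\ref{sec:stairs}, is the following.

\begin{lemma}\label{lem:main}
The sum of $g(p)$ over all clean points $p\in S$ is at most $8r$.
\end{lemma}

The next lemma provides the edges of the path.

\begin{lemma}\label{lem:step}
Let $p\in P\setminus\{t\}$. One of $T^-(p)$ and $T^+(p)$ contains $t$. If either triangle contains a point of $P\setminus\{p\}$, then it contains a neighbor $q$ of $p$, and $\|q\|_\infty<\|p\|_\infty$.
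\end{lemma}

\begin{proof}
Write $p=(x,y)$. The origin is on the hypotenuse of $T^-(p)$ if $xy>0$, and on that of $T^+(p)$ if $xy<0$.

Let $T$ be either triangle, and suppose it contains a point of $P\setminus\{p\}$. By~\eqref{eq:nearest}, it contains the neighbor $q$ of $p$ in the corresponding cone. By general position, either $q=t$ or $q$ is interior to $T$. The three corners of $T$ have $L_\infty$-norm at most $\|p\|_\infty$, so in both cases $\|q\|_\infty<\|p\|_\infty$.
\end{proof}

\begin{theorem}\label{thm}
The stretch factor of the $\theta_4$-graph of $P$ is at most $17$.
\end{theorem}

\begin{proof}
Start at $s$ and, while the current point $p$ is not $t$, move as follows.
\begin{itemize}
\item If $p$ is not clean, \emph{sweep}: go to the neighbor of $p$ in $T^-(p)$.
\item If $p$ is clean, then $t\notin T^-(p)$, so $t\in T^+(p)$. Take a \emph{greedy} step: go to the neighbor of $p$ in $T^+(p)$. This edge has $L_1$-length $g(p)$.
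\end{itemize}
By Lemma~\ref{lem:step}, the move always exists and strictly decreases the $L_\infty$-norm. So the walk stays in $S$, repeats no vertex, and ends at $t$. Let $W$ and $G$ be the total $L_1$-lengths of its sweeps and of its greedy steps. Lemma~\ref{lem:main} gives $G\le 8r$.

Let $h(x,y)=|x+y|$. Then $h(t)=0$, and $h(s)\le r$ because the coordinates of $s$ have opposite signs. A sweep changes both coordinates in the same direction and approaches $\ell^-$ without crossing it, so it decreases $h$ by exactly its $L_1$-length. A greedy step increases $h$ by at most its $L_1$-length. Therefore $0\le h(s)-W+G$, and the Euclidean length of the path is at most
\[
W+G\ \le\ h(s)+2G\ \le\ 17r\ \le\ 17\cdot|st|. \qedhere
\]
\end{proof}

Every move goes from a point to one of its own neighbors. Hence, as in~\cite{BCHS}, the bound also holds for the directed $\theta_4$-graph.

\begin{figure}[t]
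\centering
\begin{tikzpicture}[scale=1.15,font=\small]
\begin{scope}
  \fill[gray!40] (-2,0.8)--(-2,2)--(-0.8,0.8)--cycle;
  \fill[gray!15] (-2,0.8)--(-2,-2)--(0.8,0.8)--cycle;
  \draw (-2,-2) rectangle (2,2);
  \draw (-2,0.8)--(0.8,0.8);
  \draw[dashed] (-2,2)--(2,-2) node[right] {$\ell^-$};
  \draw[dashed] (-2,-2)--(2,2) node[right] {$\ell^+$};
  \fill (-2,0.8) circle (1.6pt) node[left] {$p$};
  \fill (0,0) circle (1.6pt) node[right=3pt] {$t$};
  \node at (-1.65,1.12) {$T^-$};
  \node at (-1.25,-0.1) {$T^+$};
  \node at (0,-2.4) {(a)};
\end{scope}
\begin{scope}[xshift=5.8cm]
  \foreach \x/\y in {-1.8/1.3,-1.4/0.6,-0.6/0.3,0.4/-0.8,1.4/-1.6}{
    \fill[gray!40] (\x,\y)--(\x,{-(\x)})--({-(\y)},\y)--cycle;
    \fill (\x,\y) circle (1.6pt);
  }
  \draw (-2,-2) rectangle (2,2);
  \draw[dashed] (-2,2)--(2,-2) node[right] {$\ell^-$};
  \draw[thick] (-1.8,1.3) |- (-1.4,0.6) |- (-0.6,0.3) |- (0,0)
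               |- (0.4,-0.8) |- (1.4,-1.6);
  \fill (0,0) circle (1.6pt) node[above right] {$t$};
  \node at (1.7,1.7) {$S$};
  \node at (0,-2.4) {(b)};
\end{scope}
\end{tikzpicture}
\caption{\small (a) The two triangles of $p$ lie in the square centered at $t$ that has $p$ on its boundary. (b) The clean points below $\ell^-$ form a staircase through $t$. Their shaded triangles contain no other point of $P$.}
\label{fig}
\end{figure}

\section{Two staircases}\label{sec:stairs}

It remains to prove the key estimate, which no longer involves the path.

\medskip
\noindent\textbf{Lemma~\ref{lem:main}.}
\emph{The sum of $g(p)$ over all clean points $p\in S$ is at most $8r$.}

\begin{proof}
The only point of $P$ on $\ell^-$ is $t$, and a half-turn about $t$ exchanges the two sides of $\ell^-$. So it suffices to show that the clean points below $\ell^-$ contribute at most $4r$.

Let $A$ consist of $t$ and the clean points of $S$ below $\ell^-$. No point $q\in A$ lies above and to the right of another point $p\in A$. Indeed, since $q$ is on or below $\ell^-$, such a point $p$ would be strictly below $\ell^-$ and would have $q\in T^-(p)$, although it is clean. Hence, if $a_1,\dots,a_k$ are the points of $A$ from left to right, their $y$-coordinates decrease; see Fig.~\ref{fig}(b).

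Let $t=a_j$. For $i<j$, both $t$ and $a_{i+1}$ lie in the lower-right cone of $a_i$, so~\eqref{eq:nearest} gives $g(a_i)\le\|a_{i+1}-a_i\|_1$. For $i>j$, both $t$ and $a_{i-1}$ lie in the upper-left cone of $a_i$, so $g(a_i)\le\|a_i-a_{i-1}\|_1$. Each consecutive pair is used once. Since the sequence is monotone in both coordinates and lies in $S$,
\[
\sum_{i\ne j} g(a_i)\ \le\ \sum_{i=1}^{k-1}\|a_{i+1}-a_i\|_1\ =\ \|a_k-a_1\|_1\ \le\ 4r. \qedhere
\]
\end{proof}

\end{document}
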